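# Sharp Limits on Eliminating the Transverse Instability of Kerr Solitons by Incoherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how far incoherence along a bright Kerr soliton stripe can suppress its transverse instability. For symmetric angular spectra, we prove that the instability is never eliminated if the coherence function is differentiable at zero separation. This includes the Gaussian spectrum, for which elimination has been reported. For every completely monotone coherence function, we derive the exact threshold beyond which the instability does disappear. When the spectrum is confined to an aperture $P$, the smallest possible gain is of order $P^{-1/2}$, and a truncated Lorentzian attains this order.

A soliton that is trapped in one direction and uniform in another is usually destroyed by Transverse Instability (TI) [1,2]. A bright Kerr stripe, trapped in $x$, uniform in $y$ and propagating along $z$, has two soft deformations. The "neck" is even in $x$ and modulates the power along the stripe. The "snake" is odd in $x$ and bends it. For coherent light the neck grows, while the snake only oscillates.

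In a slowly responding medium, incoherence can suppress the modulation instability of a plane wave [3]. Anastassiou et al. [4] applied this idea to a stripe that is coherent in $x$ and incoherent in $y$. For a Gaussian angular spectrum of width $\theta_0$, they argued that TI disappears above $\theta_{0T}=(2\Delta n_0/n_0)^{1/2}$, where $n_0$ is the background index and $\Delta n_0$ the peak index change. Torres et al. [5] computed the gain numerically and also found complete suppression, as did Motzek et al. [6] in a photorefractive model. Anderson et al. [7] showed that a Lorentzian spectrum lowers the coherent gain by a term linear in the wavenumber. They also found that narrow spectra of finite variance widen the unstable band. To our knowledge, no rigorous stability criterion for general spectra has been given.

The threshold argument of [4] evaluates the perturbation at $x=0$, and the general dispersion relation of [7] integrates it over $x$. Both operations discard the snake. Yet tilted components that follow a bent guide push it outward, as stars do in the fire-hose instability of a stellar sheet [8]. Here we show that, for a smooth coherence function, the snake always becomes unstable before the neck is cured. We also find spectra that escape this conflict, and the best that can be done with a finite aperture.

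To state the results, we measure $x$ and $y$ in units of the soliton width $w=(n_0/\Delta n_0)^{1/2}/k_0$, and $z$ in units of $2k_0w^2$, where $k_0$ is the carrier wavenumber. In the coherent density description [9],

$$i\partial_z\psi_p+\nabla^2\psi_p+2I\psi_p=0,\qquad I=\int|\psi_p|^2\,d\mu(p).\tag{1}$$

The angular spectrum $\mu$ is any probability measure that is **symmetric** under $p\to-p$. The stripe is $\psi_p=u(x)e^{ipy+i(1-p^2)z}$, with $u=\operatorname{sech}x$. Its coherence function along $y$ is $A(\rho)=\int e^{ip\rho}d\mu$. We write $\sigma^2=\int p^2d\mu$ and $m_1=\int|p|\,d\mu$, either of which may be infinite. The Gaussian of [4] has $\sigma=\theta_0/\theta_{0T}$.

We replace $u$ by $u+U_pe^{i\alpha y+gz}+V_p^*e^{-i\alpha y+g^*z}$, with $\alpha>0$, and linearize:

$$(H+\alpha^2+2\alpha p-ig)U_p=(H+\alpha^2-2\alpha p+ig)V_p=2un.$$

Here $n=u\int(U_p+V_p)d\mu$ is the intensity perturbation and $H=-\partial_x^2+1-2u^2$. The spectrum of $H$ is $\{0\}\cup[1,\infty)$, and $Hu=0$. For $\operatorname{Re}g>0$ we can solve for $U_p$ and $V_p$. With $\Omega=E+\alpha^2$, the result is

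$$n=Kn,\qquad K=2uF(H)u,\qquad F(E)=\int\left[\frac1{\Omega+2\alpha p-ig}+\frac1{\Omega-2\alpha p+ig}\right]d\mu.\tag{2}$$

The gain $G$ is the supremum of $\operatorname{Re}g$ over all $\alpha$ and all nonzero solutions $n\in L^2$. If there is no growing solution, we set $G=0$ and call the stripe stable. We prove three statements, in which $c$ and $C$ denote positive absolute constants.

**(I)** Suppose $A$ is completely monotone, that is, $A(\rho)=\int e^{-\kappa|\rho|}dm(\kappa)$ for a probability measure $m$ on $[0,\infty)$. Then the stripe is stable if and only if

$$\int_0^\infty\rho A(\rho)\,d\rho\le1.\tag{3}$$

**(II)** Every stable stripe has a cusp in its coherence function: $\int_0^b(1-A)\,d\rho\ge cb^2$ for all small $b$. If $A$ is differentiable at $0$, the gains of the stripes with coherence functions $A(s\rho)$, $s>0$, have a positive lower bound independent of $s$.

**(III)** For large $P$, $S$ and $M$, the infima of the gain over all symmetric spectra obey

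$$\inf_{\operatorname{supp}\mu\subset[-P,P]}G\asymp P^{-1/2},\qquad \inf_{\sigma\le S}G\asymp S^{-1},\qquad -\ln\inf_{m_1\le M}G\asymp M,\tag{4}$$

where $\asymp$ means that the ratio of the two sides lies between $c$ and $C$.

We begin with three general facts. First, for real $g>0$ and $\zeta=\alpha^2+2\alpha p+ig$, symmetry gives

$$F(E)=2\operatorname{Re}\int\frac{d\mu}{E+\zeta}=2\int_0^\infty e^{-gt}\sin(\Omega t)A(2\alpha t)\,dt.\tag{5}$$

Thus $K$ is self-adjoint. It is compact because $u$ and $F$ vanish at infinity, it is norm-continuous in $g$, and $\|K\|\le4/g$. If its top eigenvalue exceeds $1$ at some $g$, it must equal $1$ at a larger $g$. Therefore

$$\langle n,Kn\rangle\le\|n\|^2\quad\text{for all }n,\text{ all }\alpha,\text{ and all real }g>G.\tag{6}$$

Second, call $\mu$ single-humped if it is a mixture of uniform distributions on intervals $[-L,L]$, $L\ge0$. This covers every density that is nonincreasing in $|p|$. As in Penrose's criterion [10], such spectra have only real growth rates. To see this, put $g=g_r-i\omega$ with $g_r>0$. Then

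$$\operatorname{Im}F=Y(\Omega-\omega)-Y(\Omega+\omega),\qquad Y(s)=\int\frac{g_r\,d\mu}{(s+2\alpha p)^2+g_r^2}.$$

For each uniform distribution, and hence for the mixture, $Y$ is even and strictly decreasing in $|s|$. Since $\Omega>0$, $\operatorname{Im}F$ has the strict sign of $\omega$. Thus $\langle n,Kn\rangle$ can equal $\|n\|^2$ only if $\omega=0$.

Third, let $\Pi=|u\rangle\langle u|/2$ be the projector onto $u$. Then

$$H+4\Pi\ge4u^2,\tag{7}$$

with equality on $v=u+xu'$. This is a form of the usual stability property of the 1D soliton [11]. The operator $\mathcal L=H-4u^2$ has exactly one negative eigenvalue, and $\mathcal Lv=-2u$, $\langle u,v\rangle=1$. Every $\varphi_\perp\perp u$ is therefore $\mathcal L$-orthogonal to the negative direction $v$, so $\langle\varphi_\perp,\mathcal L\varphi_\perp\rangle\ge0$. Writing $\varphi=\langle u,\varphi\rangle v+\varphi_\perp$ gives Eq. (7). We use it through the equivalence of $2uT(H)u\le\lambda$ and $2u^2\le\lambda T(H)^{-1}$, valid for bounded $T>0$.

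We now prove (I). The spectrum is a mixture of Lorentzians, so it is single-humped, and Eq. (5) gives

$$F(E)=\int\frac{2\Omega\,dm(\kappa)}{\Omega^2+(g+2\alpha\kappa)^2}.\tag{8}$$

For a single Lorentzian this is the shift of $g$ found in [7]. Define $T(0)=1/2$ and $T(E)=2/E$ for $E\ge1$, so that $2uT(H)u\le1$ by Eq. (7). Condition (3) reads $\int\kappa^{-2}dm\le1$. When it holds, $F<T$ on the spectrum of $H$ for all $\alpha,g>0$, and Eq. (2) has no growing solution.

When it fails, choose $\epsilon>0$ so small that $F_0=\int2(\epsilon+2\kappa)^{-2}dm>1/2$. Put $g=\epsilon\alpha$ and let $\alpha\to0$. Then $F(0)\to F_0$, and $F(E)\to2/E$ boundedly for $E\ge1$. For $n=uv$ we have $2uT(H)un=n$ and $\langle u^3,v\rangle=1$. Hence $\langle n,Kn\rangle\to\|n\|^2+F_0-1/2$, and Eq. (6) forces $G>0$. This proves (I).

The same comparison gives the upper bounds in (III). Let $f(p)=\kappa/[\pi(p^2+\kappa^2)]$ with $\kappa=3/2$. For $P\ge34$, take the single-humped density

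$$f_P(p)=\frac{f(p)-r(p)}{1-\eta},\qquad r(p)=\min\{f(p),f(P)\},\qquad \eta=\int r\,dp\le\frac{4\kappa}{\pi P}<\frac2P,$$

which vanishes for $|p|\ge P$. The removed part $r$ is a positive mixture of uniform distributions. Each of these contributes

$$\frac1{4\alpha L}\ln\frac{(\Omega+2\alpha L)^2+g^2}{(\Omega-2\alpha L)^2+g^2}>0$$

to $F$. Thus the function $F$ of $f_P$ is at most $(1-\eta)^{-1}$ times that of the Lorentzian.

Set $g_1^2=16\eta/(1-\eta)\le1$. By Eq. (8), for $g>g_1$ we have $F<T_1/(1-\eta)$, where $T_1(0)=2/9$ and $T_1(E)=2E/(E^2+g_1^2)$ for $E\ge1$. Using $1/E\ge1/2-E/16$, then Eq. (7) and $u^2\le1$, we get

$$2T_1(H)^{-1}\ge\Big(1-\frac{g_1^2}{16}\Big)(H+4\Pi)+\frac{g_1^2}2\ge4u^2\Big(1+\frac{g_1^2}{16}\Big)=\frac{4u^2}{1-\eta}.$$

So there is no solution with $g>g_1$, and

$$G\le6P^{-1/2}.\tag{9}$$

This spectrum has $\sigma^2\le CP$ and $m_1\le C\ln P$. All three upper bounds on the gain in Eq. (4) follow.

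For the lower bounds we drop the assumption of a single hump, and test Eq. (6) with one neck and one snake. The operator $\mathcal D=\partial_x+\tanh x$ satisfies $\mathcal D^\dagger\mathcal D=H$ and $\mathcal D\mathcal D^\dagger=1-\partial_x^2$. The continuous spectral measure of a function $\varphi$ for $H$ is therefore $|\widehat{\mathcal D\varphi}(k)|^2dk/(2\pi E)$, with $E=1+k^2$. Now $\mathcal Du'=-u^3$, $\mathcal Du^3=\frac23(u^3)'$, and $\widehat{u^3}=\frac\pi2E\operatorname{sech}(\pi k/2)$. So $u'$ has the spectral measure

$$d\nu=\frac\pi8(1+k^2)\operatorname{sech}^2\frac{\pi k}2\,dk,\qquad k\in\mathbb R,$$

and $u^3$ has $\frac49k^2d\nu$ plus a mass $8/9$ at $E=0$. The integrals of $E^{-1}$, $1$, $k^2$ and $k^4$ against $\nu$ are $1/2$, $2/3$, $2/5$ and $34/35$.

Take $n=u^2$, for which $\|n\|^2=4/3$, and then $n=uu'$, for which $un=Hu'/4$. For all $\alpha>0$ and $g>G$, Eq. (6) yields

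$$\int\operatorname{Re}\Big[\frac2\zeta+h(\zeta)\Big]d\mu\le\frac34,\qquad h(\zeta)=\int\frac{k^2d\nu}{E+\zeta},\tag{10}$$

$$\int\operatorname{Re}\phi(\zeta)\,d\mu\le0,\qquad \phi(\zeta)=\int\Big[\frac{E^2}{E+\zeta}-E\Big]d\nu.\tag{11}$$

We first show that *no spectrum with $\sigma^2\le1/3$ satisfies the neck condition (10) for all $\alpha,g>0$.* This requires control of $h$. With $\lambda=\sqrt{1+\zeta}$ and $\operatorname{Re}\lambda\ge0$, $h$ is the Laplace transform at $\lambda$ of the rapidly decaying function $\int k\sin(kx)\,d\nu$. It is therefore bounded and continuous up to the cut $\zeta\le-1$. For real $\zeta\ge-1$ it is convex, and Jensen's inequality gives

$$h(\zeta)\ge\frac{2/5}{\zeta+24/7}.$$

Polynomial division and the Fourier transform $4x/(\pi\sinh x)$ of $\operatorname{sech}^2(\pi k/2)$ give

$$h=\frac23-\frac{\lambda^2}2+\lambda(\lambda^2-1)\sum_{j=1,3,\dots}\frac1{(j+\lambda)^2}.$$

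On the cut, at $\zeta=-1-t$, this becomes

$$\operatorname{Re}h=\frac23+\frac t2-t(1+t)\sum_{j=1,3,\dots}\frac{2j}{(j^2+t)^2}.$$

For $j\ge3$, the summand is at most $\frac12\{[(j-1)^2+t-1]^{-1}-[(j+1)^2+t-1]^{-1}\}$. These bounds telescope, and we obtain

$$\operatorname{Re}h\ge\frac23-\frac{2t}{1+t}+\frac t{t+3}=-\frac13-\frac{t-3}{(t+1)(t+3)}.$$

Hence $\operatorname{Re}h\ge0$ for $t\le1/2$, and $\operatorname{Re}h\ge-2/5$ for all $t\ge0$.

Put $a=\alpha^2$, $h_0=(2/5)/(a+24/7)$, and $\bar h(p)=\frac12\sum_\pm\operatorname{Re}h(a\pm2\alpha p+i0)$. Then

$$\bar h(p)>h_0(1-3p^2)\qquad(p\ne0).\tag{12}$$

Indeed, if $2\alpha|p|\le a+1$, convexity gives $\bar h\ge h_0$. Otherwise $2\alpha|p|=a+1+t$ with $t>0$, so $|p|>1$ and the right side is negative. For $t\le1/2$ we have $\bar h\ge0$. For $t>1/2$ we have $\bar h\ge-1/5$, whereas

$$h_0(3p^2-1)>\frac{3a^2+5a+27/4}{10a(a+24/7)}>\frac15.$$

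Suppose now that $\sigma^2\le1/3$ and that Eq. (10) holds for all $\alpha,g>0$. Then $\mu$ has no atoms. For if there were one at $p=-q\le0$, we could choose $\alpha^2-2\alpha q=g=\epsilon$. As $\epsilon\to0$, the quantity $\epsilon\operatorname{Re}(2/\zeta)$ stays bounded, equals $1$ at the atom, and tends to $0$ elsewhere. The left side of Eq. (10) would diverge.

Next set $\alpha=2|q|$ and $g=4\epsilon|q|$ in Eq. (10), multiply by $q^2$, and integrate against $d\mu(q)$. We use the symmetry of $\mu$ and then exchange $p$ and $q$, a device familiar from the free Cramér–Rao inequality [12]. The term $2/\zeta$ gives

$$\frac12\iint\frac{q(q-p)}{(q-p)^2+\epsilon^2}\,d\mu\,d\mu=\frac14\iint\frac{(q-p)^2}{(q-p)^2+\epsilon^2}\,d\mu\,d\mu\longrightarrow\frac14$$

as $\epsilon\to0$. By Eq. (12) and dominated convergence, the term $h$ has a strictly positive limit. Thus $1/4<3\sigma^2/4$, a contradiction.

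We need a uniform version of this result. Let $\sigma_R^2=\int\min(p^2,R^2)\,d\mu$. There are absolute constants $g_0,\delta,R_1>0$ such that

$$G<g_0\quad\Longrightarrow\quad\sigma_R^2\ge\tfrac13+\delta\quad\text{for all }R\ge R_1.\tag{13}$$

Otherwise there would be spectra $\mu_j$ with gain below $1/j$ and $\int\min(p^2,j^2)\,d\mu_j\le1/3+1/j$. This sequence is tight, and any weak limit of it has $\sigma^2\le1/3$. The integrand in Eq. (10) is bounded and continuous in $p$, so the limit satisfies Eq. (10) for all $\alpha,g>0$. We have just excluded this.

We turn to the snake. Near the origin,

$$\phi(\zeta)=-\tfrac23\zeta+\tfrac12\zeta^2+O(\zeta^3),\tag{14}$$

so at long wavelengths Eq. (11) suggests $g^2\ge4\alpha^2(\sigma^2-1/3)$. The critical value $1/3$ is the same as for the neck. This expansion does not control the tails of the spectrum, which resonate with the continuum of $H$. We handle them by averaging over $\alpha$.

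Fix a smooth $\chi\ge0$ supported in $[1,2]$, with $\int\tau^2\chi\,d\tau=1$, and define

$$W(\xi;\beta,g)=\frac12\sum_\pm\int\chi(\tau)\operatorname{Re}\phi(\beta^2\tau^2\pm\xi\tau+ig)\,d\tau.$$

Equation (11) at $\alpha=\beta\tau$ implies

$$\int W(2\beta|p|;\beta,g)\,d\mu\le0.\tag{15}$$

Let $W_0(\xi)=W(\xi;0,0^+)$. It is the principal-value average of $E\xi^2\tau^2/(E^2-\xi^2\tau^2)$ with weight $\chi\,d\tau\,d\nu$. Consequently $W_0=\xi^2J'(\xi)$, where

$$J(\xi)=\frac12\iint\tau\chi(\tau)\ln\left|\frac{E+\xi\tau}{E-\xi\tau}\right|d\tau\,d\nu.$$

The logarithm is at least $(2/E)\min(\xi\tau,1/(\xi\tau))$. Its $\tau$-average is at most $C\min(\xi/E,E/\xi)$. Therefore

$$\tfrac12\min\big(\xi,\tfrac1{4\xi}\big)\le J(\xi)\le C\min(\xi,1/\xi).\tag{16}$$

The positivity of $J$ means that, on average over wavenumbers, no tilted component stabilizes the snake.

For $0<\beta,g\le1/16$, we claim that

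$$W\ge W_0-\tfrac23\beta^2-C\big[g^2+\beta^4+\beta^2\min(\xi^2,1)+g\min(\xi^2,\xi^{-2})\big].\tag{17}$$

If $\xi\le1/8$, every argument of $\phi$ lies in $|\zeta|<1/2$, where $\phi$ is analytic. Expand to first order in $\beta^2\tau^2+ig$. The coefficient $\frac12\sum_\pm\phi'(\pm\xi\tau)=-\frac23+O(\xi^2)$ is real, and the remainder is $O(\beta^4+g^2)$. This gives Eq. (17).

If $\xi\ge1/8$, we write

$$\phi(\zeta)=-\int E\,d\nu-i\int_0^\infty N(t)e^{i\zeta t}dt,\qquad N(t)=\int E^2e^{iEt}d\nu,$$

where $N$ is bounded. For $0\le\vartheta\le1$, the phase $\vartheta\beta^2\tau^2\pm\xi\tau$ has a $\tau$-derivative of size at least $\xi/2$ on $[1,2]$. Three integrations by parts in $\tau$ give

$$\big|\partial_\vartheta W(\xi;\sqrt\vartheta\,\beta,\vartheta g)\big|\le C(\beta^2+g)\int_0^\infty\frac{t\,dt}{(1+\xi t)^3}\le\frac{C(\beta^2+g)}{\xi^2}.$$

Integrating over $\vartheta$ completes the proof of Eq. (17).

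Now insert Eq. (17) into Eq. (15), and integrate against $d\beta/\beta^2$ from $b$ to $1/(4R)$, with $R\ge4$. By Eq. (16), the term $W_0$ contributes

$$2|p|\Big[J\Big(\frac{|p|}{2R}\Big)-J(2b|p|)\Big]\ge\frac{\min(p^2,R^2)}{2R}-\frac Cb\min(b^2p^2,1).$$

The last error term in Eq. (17) contributes at most $Cg\min(|p|,1/b)$. With $D(b)=b^{-1}\int\min(b^2p^2,1)\,d\mu$, the total is

$$\frac{\sigma_R^2-1/3}{2R}\le C\,\frac{1+\sigma_R^2}{R^3}+C\Big[\frac{g^2}b+g\min\Big(m_1,\frac1b\Big)+D(b)\Big].$$

By Eq. (13), the first term on the right can be absorbed on the left once $R$ exceeds an absolute constant $R_0$. Taking $g_0\le1/16$, we reach the central inequality:

$$c\,\frac{\sigma_R^2}R\le\frac{g^2}b+g\min\Big(m_1,\frac1b\Big)+D(b),\tag{18}$$

valid for $G<g\le g_0$, $R\ge R_0$ and $0<b<1/(4R)$. At $R=R_0$ its left side is at least an absolute constant $c_0$. We set $b_0=1/(4R_0)$ and decrease $g_0$ so that $2g_0\le\min(c_0,b_0)$.

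Statement (II) now follows. Since $\min(x^2,1)\le7(1-x^{-1}\sin x)$,

$$D(b)\le\frac7{b^2}\int_0^b(1-A)\,d\rho.$$

If $G=0$, letting $g\to0$ in Eq. (18) gives $D(b)\ge c_0$ for $b<b_0$, which is the cusp condition.

If $A$ is differentiable at $0$, then $A'(0)=0$ by symmetry, and $D(b)\to0$. Consider the stripe with coherence function $A(s\rho)$. We may assume that its gain is below $g_0$. For $s\le1$, its function $D$ is no larger than that of $A$, so

$$c_0\le(g^2+g)/b+D(b).$$

For $s\ge1$, apply Eq. (18) with $sR_0$ and $b/s$ in place of $R$ and $b$, and divide by $s$:

$$c\,\sigma_{R_0}^2/R_0\le(g^2+g)/b+D(b).$$

Here $\sigma_{R_0}$ and $D$ refer to $A$. The left side is positive unless $A\equiv1$, in which case $s$ plays no role. Fixing a small $b$ in the two inequalities bounds $g$ from below, uniformly in $s$. Since $g$ is any number between the gain and $g_0$, this proves (II).

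It remains to prove the lower bounds in (III). We again assume $G<g\le g_0$, and let $g$ decrease to $G$ at the end.

For finite variance, $m_1\le\sigma$ and $D(b)\le b\sigma^2$. The choice $b=g/\sigma$ is admissible because $\sigma^2>1/3$, and Eq. (18) gives

$$c_0\le3g\sigma.\tag{19}$$

For a finite first moment, $\int_0^\infty D(b)\,db/b=2m_1$. Average Eq. (18) over $g<b<b_0$ with weight $db/b$, using $g^2/b\le c_0/2$:

$$\frac{c_0}2\le gm_1+\frac{2m_1}{\ln(b_0/g)}\le\frac{3m_1}{\ln(b_0/g)}.$$

Thus $g\ge b_0e^{-6m_1/c_0}$.

For a spectrum in $[-P,P]$ with $P\ge1$, take $\alpha=1/(8P)$ in Eq. (11), so that $|\zeta|<1/2$. Expand in $\alpha^2+ig$ as before, and use $\frac12\sum_\pm\phi(\pm2\alpha p)\ge2\alpha^2p^2$. This gives $2\alpha^2\sigma^2\le C(\alpha^2+g^2)$. Combined with Eq. (19), it yields $c\le g^2(1+g^2P^2)$, and hence $g\ge cP^{-1/2}$. This completes the proof of (III).

As an example, consider the family $A=\exp(-|\rho/\ell|^\gamma)$, which includes the Lorentzian spectrum ($\gamma=1$) and the Gaussian ($\gamma=2$). It is completely monotone for $0<\gamma\le1$, and differentiable at $0$ for $1<\gamma\le2$. By (I) and (II), with $\ell$ in physical units, TI is eliminated if and only if

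$$\gamma\le1\quad\text{and}\quad(k_0\ell)^2\,\frac{\Delta n_0}{n_0}\le\frac\gamma{\Gamma(2/\gamma)}.\tag{20}$$

For the Gaussian, the integral in Eq. (3) equals $1/\sigma^2$. Applied formally, that criterion reproduces the value $\theta_{0T}$ of [4]. The Gaussian stripe is nevertheless unstable at every width, and by (II) its gain stays above a fixed positive number.

The responsible mode can be identified. For $g=\epsilon\alpha$, the remainder in Eq. (14) is at most $C|\zeta|^3$ on $|\zeta|\le1/2$ and at most $|\zeta|^3/g$ elsewhere, so its Gaussian average is $o(\alpha^2)$. Equation (11) therefore fails at small $\alpha$ whenever $\epsilon^2<4(\sigma^2-1/3)$. Since $K$ preserves parity, there is then an odd mode with growth rate above $\epsilon\alpha$. A growing snake is thus present for every $\theta_0>\theta_{0T}/\sqrt3$. A perturbation that is even in $x$ cannot excite it, and we do not know whether the simulations of [4] contained odd perturbations. Our theorem does not conflict with the suppression observed there over 6 mm of a photorefractive crystal.

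In conclusion, whether incoherence eliminates the TI of a Kerr stripe depends on the shape of the coherence function near zero separation, and a short correlation distance alone does not suffice. A cusp is necessary, and for completely monotone coherence functions Eq. (3) is the exact threshold. A finite aperture always leaves some gain. At fixed $\Delta n_0$, the longest achievable e-folding length grows as the square root of the aperture. These results concern linear stability in the paraxial Kerr model with symmetric spectra. Asymmetric spectra, nonlinear stability of the stripes in (I), and the best constants in Eq. (4) are not settled here.
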